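\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Hist}{\mathcal H}
\newcommand{\K}{\mathcal K}

\begin{document}
\title{A Short Proof of the Optimality of Fractional\\ Search for Millimeter-Wave Beam-Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Narrow millimeter-wave beams save transmit energy, but pointing them costs both time and energy. Hussain and Michelusi solved this trade-off for sectored beams, error-free feedback and a uniform prior on the angles: under a rate constraint, power is minimized by a \emph{fixed} number of \emph{decoupled fractional search} slots, followed by data communication at constant rate. This paper gives a shorter proof of their result. After a reweighting of the feedback outcomes, the expected energy of any adaptive policy becomes an average of the discounted energies of the action sequences it can produce. One chain of inequalities bounds each such sequence, and its equality case identifies all optimal policies. The proof needs neither a value function on uncertainty regions nor an exchange argument between policies.
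\end{abstract}

\section{Introduction}
A millimeter-wave link relies on antenna gain to make up for its path loss. To obtain this gain, the base station (BS) and the user-end (UE) must first learn the angles of departure and arrival (AoD/AoA). Every beacon sent for this purpose makes later transmissions cheaper, but it also consumes energy and takes a slot away from data. A protocol must therefore decide, from the feedback received so far, when to probe, with which beam, and at what rate to transmit.

Hussain and Michelusi \cite{HM} determined the best such protocol under a uniform prior. Although probing and data may be interleaved adaptively, it is optimal to do all the probing first, for a number of slots fixed in advance, and to scan in each of them a predetermined fraction of the remaining uncertainty along one of the two angles. Their proof studies a Markov decision process whose state consists of the uncertainty region and the data backlog. It confines the beams to that region, orders the two phases by a two-case exchange argument, adds a phase variable to the state, and shows by induction that the resulting value function is proportional to the area of the region.

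In this paper, we reach the same conclusions from a single observation: \emph{the energy of an adaptive policy is a weighted average of the energies of non-adaptive schedules}. It then suffices to bound one schedule, which takes Jensen's inequality and a telescoping sum.

\subsection{Related Work}
Bisection was shown to maximize throughput in \cite{ita}, where the energy of the beacons is neglected. Fractional search was introduced in \cite{asil17,asil18}, for two-phase protocols whose alignment duration is deterministic by assumption. The result that we reprove, \cite[Theorems 1--4]{HM}, removes this assumption, and we know of no other proof of it. Subsequent work addresses different models, such as coded alignment with detection errors \cite{coded}, where the data energy is expressed through squared sector widths, and alignment with delayed feedback \cite{delay}.

Our averaging step combines two existing ideas. The reweighting is a finite instance of the many-to-one change of measure for branching processes \cite{KP,Lyons}; see also \cite{HR}. Reading a random root-to-leaf path of a decision tree as a non-adaptive strategy is a standard way to bound adaptivity gaps in stochastic probing \cite{GNS,BSZ}. There, the path is drawn from its true law and yields an approximation, whereas here it is drawn from the reweighted law and yields an identity. No result from these papers is used below.

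\subsection{Our Contributions}
\begin{enumerate}
\item We express the expected energy of an arbitrary policy as an average over its feedback paths (Lemma~\ref{lem:avg}).
\item We bound each path by one chain of inequalities (Theorem~\ref{th:main}). The order of the two phases, the duration, the rates and the beams are all read off from its equality case.
\end{enumerate}
The model, the policy and the formulas for its parameters are due to \cite{HM}. So are the short computations behind Lemmas~\ref{lem:slot} and~\ref{lem:explicit} and Theorem~\ref{th:dfs}, which we carry out in full to keep the paper self-contained. The further results of \cite{HM}, on non-uniform priors and on detection errors, are not revisited.

Secs.~\ref{sec:model} and~\ref{sec:problem} recall the model and the problem. Sec.~\ref{sec:uniform} proves the lower bound and determines when it is tight, Sec.~\ref{sec:dfs} attains it with rectangular beams, and Sec.~\ref{sec:concl} concludes.

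\section{System Model}
\label{sec:model}
We adopt the sectored model of \cite{HM}. A frame of duration $T_{\mathrm{fr}}$ has $N$ slots $k=0,\dots,N-1$, each of duration $T$. The AoD/AoA pair $\bm\theta$ is constant during the frame and uniformly distributed on $\U_0=\U_{\mathrm t,0}\times\U_{\mathrm r,0}\subseteq[-\pi,\pi]^2$, with $|\U_0|>0$, where $|\cdot|$ denotes Lebesgue measure. In slot $k$, the BS and the UE form a measurable \emph{rectangular} beam $\B_k=\B_{\mathrm t,k}\times\B_{\mathrm r,k}$. We write $\Hist^k$ for the history of actions and feedback before slot $k$, and
\[
p_k\triangleq\mathbb P(\bm\theta\in\B_k\,|\,\Hist^k).
\]
Each slot is of one of two types.

{\bf\underline{Beam-Alignment}:}
The feedback is ACK if $\bm\theta\in\B_k$ and NACK otherwise. The rate is $R_k=0$ and the energy is $E_k=\phi_s|\B_k|$, where $\phi_s>0$.

{\bf\underline{Data Communication}:}
The feedback is always NULL. Transmitting at rate $R_k>0$ with outage probability $\epsilon\in(0,1)$ requires $p_k\geq1-\epsilon$ and takes the energy
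\begin{equation}
\label{eq:data}
E_k=\frac{\psi_d(R_k)\,|\B_k|}{\bar F^{-1}\big((1-\epsilon)/p_k\big)},
\qquad
\psi_d(R)\triangleq\frac{N_0W_{\mathrm{tot}}T}{(2\pi)^2}\big(2^{R/W_{\mathrm{tot}}}-1\big).
\end{equation}
Here $N_0$ is the noise spectral density, $W_{\mathrm{tot}}$ is the bandwidth, and $\bar F$ is the complementary distribution function of the channel gain given its estimate. We only use that $\bar F^{-1}$ is continuous on $[1-\epsilon,1]$ and positive on $[1-\epsilon,1)$, as it is for the Rician law of \cite{HM}. An action that makes the denominator vanish is not allowed.

Let $q^*$ maximize $q\bar F^{-1}(q)$ over $[1-\epsilon,1]$, and define\footnote{If there are several maximizers, $\vartheta$ may stand for any of the corresponding values, separately in each slot. Nothing else changes.}
\begin{equation}
\label{eq:phid}
\vartheta\triangleq\frac{1-\epsilon}{q^*},\qquad
\phi_d(R)\triangleq\frac{(1-\epsilon)\,\psi_d(R)}{q^*\bar F^{-1}(q^*)}.
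\end{equation}
The function $\phi_d$ is strictly increasing and strictly convex, and $\phi_d(0)=0$.

\section{Problem Formulation}
\label{sec:problem}
A policy chooses the type, the beam and the rate of slot $k$ as a function of $\Hist^k$. Given $R_{\min}>0$, the problem is to minimize the average power
\begin{equation}
\label{eq:problem}
\bar P=\frac{1}{T_{\mathrm{fr}}}\,\mathbb E\Bigg[\sum_{k=0}^{N-1}E_k\Bigg]
\qquad\text{subject to}\qquad
\sum_{k=0}^{N-1}R_k\geq NR_{\min}\ \text{ almost surely}.
\end{equation}
We consider deterministic policies, since a randomized one is deterministic once its random seed is given. Histories of probability zero are discarded, and set inclusions are understood up to null sets. A history $\Hist^N$ of the whole frame is called a \emph{path}; a policy has at most $2^N$ paths.

The \emph{uncertainty region} $\U_{k+1}$ is $\U_k\cap\B_k$ after an ACK, $\U_k\setminus\B_k$ after a NACK, and $\U_k$ after a data slot. The history $\Hist^k$ occurs exactly when $\bm\theta\in\U_k$. As $\bm\theta$ is uniform, this gives
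\begin{equation}
\label{eq:prob}
\mathbb P(\Hist^k)=\frac{|\U_k|}{|\U_0|},\qquad
p_k=\frac{|\B_k\cap\U_k|}{|\U_k|}.
\end{equation}

\section{Optimal Policies under the Uniform Prior}
\label{sec:uniform}
The shape of the beams plays no role in this section, so $\B_k$ may be any measurable set. The argument has three steps:
\begin{enumerate}
\item Sec.~\ref{s1} bounds the energy of one slot;
\item Sec.~\ref{s2} reduces a policy to its individual paths;
\item Sec.~\ref{s3} bounds the cost of one path.
\end{enumerate}

\subsection{Energy of a single slot}
\label{s1}
Let $e_k\triangleq E_k/|\U_k|$ be the energy per unit of uncertainty.
\begin{lemma}
\label{lem:slot}
In a beam-alignment slot, $e_k\geq\phi_sp_k$, with equality iff $\B_k\subseteq\U_k$. In a data slot, $e_k\geq\phi_d(R_k)$, with equality iff $\B_k\subseteq\U_k$ and $p_k=\vartheta$.
\end{lemma}
\begin{proof}
By \eqref{eq:prob}, $|\B_k|\geq p_k|\U_k|$, with equality iff $\B_k\subseteq\U_k$. This is the first claim. In a data slot, put $q=(1-\epsilon)/p_k\in[1-\epsilon,1]$. The same inequality and \eqref{eq:data} give $e_k\geq(1-\epsilon)\psi_d(R_k)/(q\bar F^{-1}(q))$, and the right side is at least $\phi_d(R_k)$, with equality iff $q=q^*$.
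\end{proof}

\subsection{Every policy is an average of its paths}
\label{s2}
Let $\lambda(p)\triangleq p^2+(1-p)^2\in[1/2,1]$. Along a path, set $\lambda_k=\lambda(p_k)$ in beam-alignment slots and $\lambda_k=1$ in data slots; this is the expected factor by which slot $k$ shrinks the uncertainty region. Define the \emph{discount} $w_k$ and the \emph{path cost} $S$ by
\[
w_k\triangleq\prod_{j<k}\lambda_j,\qquad S\triangleq\sum_{k=0}^{N-1}w_ke_k .
\]
Thus $1=w_0\geq w_1\geq\dots\geq w_N>0$.

\begin{lemma}
\label{lem:avg}
For every policy there is a probability law $\mathbb Q$ on its paths, positive on each of them, such that
\[
\mathbb E\Bigg[\sum_{k=0}^{N-1}E_k\Bigg]=|\U_0|\;\mathbb E_{\mathbb Q}[S].
\]
\end{lemma}
\begin{proof}
Given $\Hist^k$, the feedback values of slot $k$ have probabilities $p_k$ and $1-p_k$ (beam-alignment), or $1$ (data). In both cases their squares sum to $\lambda_k$. We therefore obtain a new law $\mathbb Q$ by replacing each of these conditional probabilities $s$ with $s^2/\lambda_k$. Multiplying along a history yields $\mathbb Q(\Hist^k)=\mathbb P(\Hist^k)^2/w_k>0$. Hence, by \eqref{eq:prob},
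\[
\mathbb P(\Hist^k)\,E_k=|\U_0|\,\mathbb P(\Hist^k)^2\,e_k=|\U_0|\,\mathbb Q(\Hist^k)\,w_ke_k .
\]
Summing over all $\Hist^k$ and all $k$ gives the identity.
\end{proof}

For beams inside the uncertainty region, $|\U_0|S$ is the expected energy of replaying the slot types, fractions and rates of one path regardless of the feedback. Lemma~\ref{lem:avg} thus says that no policy can beat the best such schedule.

\subsection{Optimality of fixed-length fractional search}
\label{s3}
For $L\in\{0,\dots,N-1\}$, define
\begin{align}
\label{eq:vL}
v_L^{(L)}&\triangleq(N-L)\,\phi_d\Big(\frac{NR_{\min}}{N-L}\Big),\\
\label{eq:vk}
v_k^{(L)}&\triangleq\min_{p\in[0,1]}\Big\{\phi_sp+\lambda(p)\,v_{k+1}^{(L)}\Big\},\qquad 0\leq k<L.
\end{align}
These numbers are positive, so \eqref{eq:vk} minimizes a strictly convex quadratic. Let $\rho_k^{(L)}$ be its unique minimizer, and let $v^*\triangleq\min_Lv_0^{(L)}$.

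\begin{theorem}
\label{th:main}
Every feasible policy has $\bar P\geq v^*|\U_0|/T_{\mathrm{fr}}$. Equality holds iff, on each path, there is an $L$ with $v_0^{(L)}=v^*$ such that:
\begin{enumerate}
\item[(i)] the slots $k<L$ are beam-alignment slots, with $\B_k\subseteq\U_k$ and $|\B_k|=\rho_k^{(L)}|\U_k|$;
\item[(ii)] the slots $k\geq L$ are data slots, with $R_k=\frac{NR_{\min}}{N-L}$, $\B_k\subseteq\U_k$ and $|\B_k|=\vartheta|\U_k|$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:avg}, it suffices to show that every path has $S\geq v^*$, with equality iff it has the stated form. Fix a path, and let $\K=\{k_0<\dots<k_{L-1}\}$ be the set of slots with $\lambda_k<1$. These are beam-alignment slots, so $L<N$ by the rate constraint. Put $k_L=N$; then $w_{k_0}=1$ and $w_{k_{i+1}}=\lambda(p_{k_i})\,w_{k_i}$. Dropping the superscript $(L)$, we have
\begin{align*}
S&\overset{(a)}{\geq}\sum_{i<L}w_{k_i}\phi_sp_{k_i}+w_N\sum_{k\notin\K}\phi_d(R_k)\\
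&\overset{(b)}{\geq}\sum_{i<L}w_{k_i}\phi_sp_{k_i}+w_Nv_L\\
&\overset{(c)}{\geq}\sum_{i<L}\big(w_{k_i}v_i-w_{k_{i+1}}v_{i+1}\big)+w_Nv_L
\;=\;v_0\;\overset{(d)}{\geq}\;v^*.
\end{align*}
Here, (a) uses Lemma~\ref{lem:slot} and $w_k\geq w_N$, a beam-alignment slot outside $\K$ having $e_k\geq0=\phi_d(R_k)$; (b) is Jensen's inequality for the $N-L$ rates outside $\K$, whose sum is at least $NR_{\min}$; (c) is $v_i\leq\phi_sp_{k_i}+\lambda(p_{k_i})v_{i+1}$, from \eqref{eq:vk}, multiplied by $w_{k_i}$; and (d) is the definition of $v^*$.

Suppose that $S=v^*$. Since $\phi_d$ is strictly convex and strictly increasing, equality in (b) forces $R_k=NR_{\min}/(N-L)>0$ for all $k\notin\K$, so these are data slots. Equality in (a) then forces $w_k=w_N$ for each of them, which means that no slot of $\K$ comes later. Hence $\K=\{0,\dots,L-1\}$. It also forces equality in Lemma~\ref{lem:slot} in every slot. Equality in (c) gives $p_k=\rho_k^{(L)}$ for $k<L$, and equality in (d) gives $v_0^{(L)}=v^*$. This is the stated form.

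Conversely, on a path of that form, $S=\sum_{k<L}(w_kv_k-w_{k+1}v_{k+1})+w_Lv_L=v_0=v^*$.
\end{proof}

It remains to make the parameters explicit. Let $L_{\min}$ be the least $L$ with $v_L^{(L)}>\phi_s/2$, or $N$ if there is none.

\begin{lemma}
\label{lem:explicit}
Every minimizer of $v_0^{(L)}$ lies in $\{0\}\cup\{L_{\min},\dots,N-1\}$. For $L\geq\max\{L_{\min},1\}$, with the superscript $(L)$ dropped,
\begin{gather}
\label{eq:vexp}
v_k=v_{k+1}-\frac{(2v_{k+1}-\phi_s)^2}{8v_{k+1}}\quad(k<L),\\
\label{eq:rho}
\rho_{L-1}=\frac12-\frac{\phi_s}{4v_L},\qquad
\rho_k=\frac{1-\rho_{k+1}}{1-2\rho_{k+1}^2}\,\rho_{k+1}\quad(k<L-1),
\end{gather}
and $0<\rho_0<\dots<\rho_{L-1}<1/2$.
\end{lemma}
\begin{proof}
Minimizing the quadratic in \eqref{eq:vk} gives
\begin{equation}
\label{eq:quad}
\rho_k=\max\Big\{\frac12-\frac{\phi_s}{4v_{k+1}},\,0\Big\},\qquad v_k=(1-2\rho_k^2)\,v_{k+1}.
\end{equation}
Since $\phi_d(R)/R$ is strictly increasing, so is $L\mapsto v_L^{(L)}$. If $0<L<L_{\min}$, then $v_L\leq\phi_s/2$, all $\rho_k$ vanish, and $v_0^{(L)}=v_L^{(L)}>v_0^{(0)}$. If $L\geq L_{\min}$, then $v_L>\phi_s/2$, so $\rho_{L-1}\in(0,1/2)$. Moreover, whenever $\rho=\rho_{k+1}\in(0,1/2)$, \eqref{eq:quad} yields
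\[
\frac12-\frac{\phi_s}{4v_{k+1}}=\frac12-\frac{1-2\rho}{2(1-2\rho^2)}=\frac{1-\rho}{1-2\rho^2}\,\rho\in(0,\rho).
\]
This proves \eqref{eq:rho} and the ordering. Substituting $\rho_k=\frac12-\frac{\phi_s}{4v_{k+1}}$ into \eqref{eq:quad} gives \eqref{eq:vexp}.
\end{proof}

\section{Decoupled BS and UE Beam-Alignment}
\label{sec:dfs}
We finally check that conditions (i) and (ii) can be met by rectangular beams. Let $L^*$ be any minimizer of $v_0^{(L)}$, and write $\rho_k=\rho_k^{(L^*)}$.

\begin{defi}[Decoupled fractional search \cite{HM}]
Suppose that $\U_k=\U_{\mathrm t,k}\times\U_{\mathrm r,k}$. In a slot $k<L^*$, choose either side arbitrarily and perform beam-alignment with
\begin{align*}
\B_k&=\B_{\mathrm t,k}\times\U_{\mathrm r,k},\quad \B_{\mathrm t,k}\subset\U_{\mathrm t,k},\quad |\B_{\mathrm t,k}|=\rho_k|\U_{\mathrm t,k}|&&\text{(BS side), or}\\
\B_k&=\U_{\mathrm t,k}\times\B_{\mathrm r,k},\quad \B_{\mathrm r,k}\subset\U_{\mathrm r,k},\quad |\B_{\mathrm r,k}|=\rho_k|\U_{\mathrm r,k}|&&\text{(UE side).}
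\end{align*}
In a slot $k\geq L^*$, transmit at rate $NR_{\min}/(N-L^*)$ on any rectangular beam $\B_k\subseteq\U_k$ with $|\B_k|=\vartheta|\U_k|$.
\end{defi}

\begin{theorem}
\label{th:dfs}
Decoupled fractional search solves \eqref{eq:problem}, and the minimum power is
\[
\bar P_{\mathrm u}=\frac{v_0^{(L^*)}}{T_{\mathrm{fr}}}\,|\U_0|.
\]
The optimal policies are exactly those that satisfy the equality conditions of Theorem~\ref{th:main}.
\end{theorem}
\begin{proof}
The region $\U_0$ is a product set. If $\U_k$ is one, the prescribed beams exist, because a measurable subset of the line has subsets of every smaller measure. An ACK or a NACK changes only one factor of $\U_k$, so $\U_{k+1}$ is again a product set. The policy is therefore well defined. It meets the rate constraint and satisfies (i) and (ii) with $L=L^*$ on every path, so it attains the bound of Theorem~\ref{th:main}.
\end{proof}

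In particular, a policy that performs beam-alignment after data communication with positive probability is suboptimal. An optimal duration can always be fixed before the frame starts, and when the minimizer $L^*$ is unique, every optimal policy aligns for exactly $L^*$ slots. Together with the beams in (i) and (ii) and the formulas of Lemma~\ref{lem:explicit}, this establishes \cite[Theorems 1--4]{HM}.

\section{Conclusions}
\label{sec:concl}
We gave a short proof that fixed-length decoupled fractional search minimizes power among all interactive policies. Under a uniform prior, the area of the uncertainty region measures both the probability of a history and the price of a beam. Squaring the feedback probabilities therefore turns each policy into an average of schedules, in which probing acts as a discount on all later slots. The best schedule collects the whole discount before sending data, and then spreads the data evenly.

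\end{document}
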